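\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSL}{PSL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Mob}{\text{\upshape M\"ob}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\GammaE}{\Gamma_{\mathrm{E}}}
\newcommand{\cir}{\mathcal{C}}
\newcommand{\Dcir}{\mathcal{D}}
\newcommand{\Pack}{\mathcal{P}}
\newcommand{\Qack}{\mathcal{Q}}
\newcommand{\Arr}{\widehat{\mathcal{S}}}
\newcommand{\kron}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2\\#3 & #4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
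\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short classification of primitive Eisenstein circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Eisenpint Schmidt arrangement is the orbit of the extended real line under a congruence subgroup of level $2$ in the Bianchi group of $\QQ(\sqrt{-3})$. Rickards and Stange proved that it consists of the primitive Eisenstein circle packings, each occurring once up to symmetry. We give a short proof of their theorem, based on the observation that every packing in the arrangement spans the same lattice in the space of circles. The proof uses no binary quadratic forms, no ideals of non-maximal orders, and no reduction theory of quadruples. We also recover their reciprocity obstructions, with one Hilbert symbol identity taking the place of coprime tangency paths.
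\end{abstract}

\maketitle

\section{Introduction}

For an imaginary quadratic field $K$, the images of $\widehat{\RR}=\RR\cup\{\infty\}$ under $\PSL(2,\mathcal{O}_K)$ make up the \emph{Schmidt arrangement} of $K$ \cite{StaVis}. When $K=\QQ(i)$, this is the Apollonian superpacking of Graham, Lagarias, Mallows, Wilks and Yan, who showed that it contains every primitive Apollonian circle packing, up to scale, in an essentially unique position \cite[Theorem 6.3]{GLMWY}. Stange \cite{StaBianchi} decomposed the other Schmidt arrangements into packings, with the exception of $K=\QQ(\sqrt{-3})$, where circles may cross.

The exception was recently treated by Rickards and Stange \cite{RS}, building on a 2015 project of Jensen, Ng, Oliver and Schrock. They pass to a subarrangement without crossings, and prove that its packings are precisely the primitive \emph{Eisenstein circle packings}. Our goal is a simpler proof of that classification. We first give the definitions and statements, all of which are due to \cite{RS}. No result of \cite{RS} is assumed.

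\subsection{Eisenstein circle packings}

Lines count as circles, and a circle in $\widehat{\CC}$ is \emph{oriented} by choosing one of its two open sides as the interior. We write $\langle\,,\rangle$ for the inversive product of oriented circles, recalled in Section~\ref{sec:inversive}.

\begin{definition}
A \emph{4-wheel} is a quadruple $(\cir_1,\cir_2,\cir_3,\cir_4)$ of oriented circles whose curvatures have positive sum, and whose Gram matrix $(\langle\cir_i,\cir_j\rangle)$ is
\[R=\begin{pmatrix}1&-1&-2&-1\\-1&1&-1&-2\\-2&-1&1&-1\\-1&-2&-1&1\end{pmatrix}.\]
Its $i$th \emph{swap} is its image under inversion in the circle orthogonal to the three $\cir_j$ with $j\neq i$. The circles obtained from one 4-wheel by repeated swaps form an \emph{Eisenstein circle packing}. The packing is \emph{primitive} if its curvatures are integers with greatest common divisor $1$.
\end{definition}

\subsection{The Eisenpint Schmidt arrangement}

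From now on, let $K=\QQ(\sqrt{-3})$, $\widehat{K}=K\cup\{\infty\}$, $\om=\frac{1+\sqrt{-3}}{2}$, and
\[\GammaE=\left\{M\in\PSL(2,\ZZ[\om]):M\equiv\sm{1}{0}{\ast}{1}\pmod 2\right\}.\]

\begin{definition}
The images of $\widehat{\RR}$ under $\GammaE$ are the \emph{Eisenpint circles}. Taken with both orientations, they form the oriented \emph{Eisenpint Schmidt arrangement} $\Arr$.
\end{definition}

\begin{definition}
A set of circles \emph{straddles} a circle $\cir$ if its union meets both open sides of $\cir$. Call a subset of $\Arr$ a \emph{partial packing} if its tangency graph is connected, its members have disjoint interiors, and it straddles no Eisenpint circle. An \emph{Eisenpint tangency packing} is a maximal partial packing. Two of these are \emph{equivalent} if they differ by an element of the group generated by $z\mapsto -z$, $z\mapsto-\ol{z}$, and the translations by $2\ZZ[\om]$.
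\end{definition}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.21]{RS}}]\label{thm:main}
Dilating an Eisenpint tangency packing by $\sqrt3$ gives a primitive Eisenstein circle packing. This induces a bijection from equivalence classes of Eisenpint tangency packings to primitive Eisenstein circle packings, the latter taken up to Euclidean isometry.
\end{theorem}

The proof in \cite{RS} describes all circles of the full Schmidt arrangement by a descent, sorts them modulo $2$, and then matches each side of the bijection with classes of ``first-odd'' binary quadratic forms. One matching needs an analysis of curvatures modulo $9$, and the other needs the ideal theory of the orders of discriminant $-3n^2$.

We compare the two sides directly. The four circles of a single wheel are a basis of the lattice $L$ spanned by all of $\Arr$. This gives primitivity at once. It also gives injectivity, since an isometry between two packings must preserve $L$. For surjectivity, a primitive packing is a M\"obius image of the strip packing in which a point of $\widehat{K}$ is sent to $\infty$. There are two $\GammaE$-orbits of such points, and the symmetry $z\mapsto 2/\ol{z}$ of the strip packing exchanges them.

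Several ingredients are borrowed. The base wheel and the maps $T_i$ and $V$ below come from \cite{RS}, and generating a packing by reflections is the viewpoint of \cite{KN}. Schmidt arrangements are described by unit vectors of a lattice in \cite{Martin, StaNotes, RS}. The end of Section~\ref{sec:schmidt} uses the idea of immediate tangency from \cite{StaBianchi}. The closest precedent for our surjectivity argument is Stange's placement of Apollonian packings by a transitive action on primitive null vectors \cite{StaSensual}.

\subsection{Reciprocity obstructions}

The same setup shortens a second result of \cite{RS}. We will see that the tangency graph of a primitive Eisenstein circle packing is bipartite; its two parts are called \emph{moieties}. We will also see that the curvatures of each moiety occupy exactly the classes $0,2,t\pmod 4$, where $t\in\{1,3\}$ depends only on the packing. The packing then has \emph{type} $(3,t)$, and positive integers in these classes are \emph{admissible}. Put $\sigma=(-1)^{(t-1)/2}$.

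\begin{definition}\label{def:chi}
If a circle $\cir$ of the packing has curvature $n$, and touches a circle of the packing whose curvature $b$ is coprime to $n$, define, using Kronecker symbols,
\[\chi_2(\cir)=\begin{cases}\kron{b}{n}&\text{for $n$ odd and $b$ odd;}\\[2pt] \kron{2b}{n}&\text{for $n$ odd and $b$ even;}\\[2pt] \sigma\kron{\sigma b}{n/2}&\text{for $n$ even.}\end{cases}\]
\end{definition}

\begin{theorem}[{\cite[Proposition 1.29 and Theorem 1.31]{RS}}]\label{thm:reciprocity}
The function $\chi_2$ is well defined on every circle and constant on each moiety, and its values on the two moieties have product $\sigma$. A moiety contains no curvature from the following admissible families.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|}
\hline
$(3,t,\chi_2)$ & \textup{Missing curvatures}\\ \hline
$(3,1,-1)$ & $(2m+1)^2,\ 2m^2,\ 6m^2$\\ \hline
$(3,3,1)$ & $2m^2,\ 3(2m+1)^2$\\ \hline
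$(3,3,-1)$ & $6m^2$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

Obstructions of this kind were discovered in \cite{HKRS}, and extended to further packings in \cite{SSWWZ}. Following that strategy, \cite{RS} compares $\chi_2$ across tangencies with coprime curvatures, and so must join any two circles by a path of such tangencies. We keep the strategy, but use Hilbert symbols to make the comparison without coprimality. The counting formula and the density one theorem of \cite{RS} are not considered here.

\subsection{Map of the paper}
Section~\ref{sec:geometry} constructs the strip packing, and Section~\ref{sec:schmidt} identifies the Eisenpint tangency packings as images of it. Section~\ref{sec:symmetries} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:reciprocity}, which is not needed for the classification, proves Theorem~\ref{thm:reciprocity}.

\section{Eisenstein circle packings: Geometry}\label{sec:geometry}

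\subsection{Inversive geometry}\label{sec:inversive}

We recall the classical linear model of oriented circles; see \cite{Wilker} and \cite[Section 3]{StaVis}. Give $\RR\times\RR\times\CC$ the bilinear form
\[\langle(u,v,w),(u',v',w')\rangle=\Re(w\ol{w'})-\tfrac12(uv'+u'v)\]
of signature $(3,1)$. Its null vectors are the real multiples of the vectors $\nu(X,Y)=(|Y|^2,|X|^2,X\ol{Y})$, for $X,Y\in\CC$. Each vector $\cir=(u,v,w)$ gives a Hermitian form
\[H_\cir(X,Y)=-2\langle\cir,\nu(X,Y)\rangle=u|X|^2-2\Re(\ol{w}X\ol{Y})+v|Y|^2.\]
Oriented circles are identified with the vectors satisfying $\langle\cir,\cir\rangle=1$, the interior being $\{X/Y:H_\cir(X,Y)<0\}$. The curvature is $u$, and if $u\neq0$ the centre is $w/u$.

Two circles cross if and only if $|\langle\cir,\cir'\rangle|<1$, and are orthogonal if and only if $\langle\cir,\cir'\rangle=0$. If they are tangent with disjoint interiors, then $\langle\cir,\cir'\rangle=-1$. In that case $\cir+\cir'=(u,v,w)$ is null and orthogonal to both, so the point of tangency is $w/u$, or $\infty$ if $u=0$.

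Let $\Mob$ be the group generated by M\"obius maps and complex conjugation, carrying interiors to interiors. It acts by linear isometries: a matrix $M$ with $|\det M|=1$ sends $H_\cir$ to $H_\cir\circ M^{-1}$ and $\nu(X,Y)$ to $\nu(M(X,Y))$, while conjugation sends $w$ to $\ol{w}$. Every linear isometry of $\langle\,,\rangle$ is $\pm g$ for some $g\in\Mob$.

\subsection{The strip packing}

Write $[s,r,x,y]=(\sqrt3s,\,2\sqrt3r,\,\sqrt3x+iy)$, and let $L$ be the lattice of these vectors with $s,r,x,y\in\ZZ$. Then
\begin{equation}\label{eqn:form}
\langle[s,r,x,y],[s',r',x',y']\rangle=yy'+3(xx'-sr'-s'r).
\end{equation}
The following circles form a 4-wheel $W_0$, and they are visibly a $\ZZ$-basis of $L$. Beside $\Dcir_i$ we list its interior, the circle orthogonal to the other three, and the inversion $T_i$ in that circle.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\Dcir_1=[0,0,0,-1] & \Im z<0 & |z-\sqrt{-3}|=1 & T_1(z)=(\sqrt{-3}\,\ol{z}-2)/(\ol{z}+\sqrt{-3})\\
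\Dcir_2=[0,1,0,1] & \Im z>\sqrt3 & |z-1|=1 & T_2(z)=\ol{z}/(\ol{z}-1)\\
\Dcir_3=[1,1,1,2] & |z-1-2i/\sqrt3|<1/\sqrt3 & \Re z=0 & T_3(z)=-\ol{z}\\
\Dcir_4=[1,0,0,1] & |z-i/\sqrt3|<1/\sqrt3 & \Re z=1 & T_4(z)=2-\ol{z}
\end{array}\]

\begin{definition}
Let $A=\langle T_1,T_2,T_3,T_4\rangle$. The \emph{strip packing} is $\Pack_0=\{h\Dcir_i:h\in A,\ 1\leq i\leq4\}$.
\end{definition}

\begin{lemma}\label{lem:allpackings}
The Eisenstein circle packings are exactly the sets $g\Pack_0$ with $g\in\Mob$.
\end{lemma}
\begin{proof}
The quadruples with Gram matrix $R$ are the images of $W_0$ under linear isometries, that is, the $\pm gW_0$. The vector $\Sigma=\sum\Dcir_i$ has $\langle\Sigma,\Sigma\rangle=-12<0$, so the first coordinate of $g\Sigma$ never vanishes. It is positive for the identity and for conjugation, hence on both connected components of $\Mob$. Thus the 4-wheels are exactly the $gW_0$. The $i$th swap of $gW_0$ is $gT_iW_0$, and the lemma follows.
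\end{proof}

We will use two further symmetries,
\[V(z)=2\om-z,\qquad F(z)=2/\ol{z}.\]
The half-turn $V$ exchanges $\Dcir_1$ with $\Dcir_2$, and $\Dcir_3$ with $\Dcir_4$. The inversion $F$, a variant of the Fricke involution of level $2$, acts by $[s,r,x,y]\mapsto[r,s,x,y]$, so it exchanges $\Dcir_2$ with $\Dcir_4$ and fixes $\Dcir_1$ and $\Dcir_3$. Both maps therefore permute the $T_i$ by conjugation, and preserve $\Pack_0$.

\begin{lemma}\label{lem:rationalpoints}
A circle $\cir\in\Pack_0$ is tangent to another member of $\Pack_0$ at each of its points in $\widehat{K}$. For $\cir=\Dcir_1$, that member can be taken to be $h\Dcir_2$ or $h\Dcir_4$, with $h\in\langle T_2,T_3,T_4\rangle$.
\end{lemma}
\begin{proof}
The group $\langle A,V,F\rangle$ preserves $\widehat{K}$ and is transitive on $\Pack_0$, so assume $\cir=\Dcir_1$. This circle is fixed by $T_2,T_3,T_4$. Using $T_3$ and $T_4$, move a given rational number to $p/q\in[0,1]$ without changing its denominator. If $p\neq0$, then $T_2(p/q)=-p/(q-p)$ has smaller denominator. Repeating, we reach $0$ or $\infty$, where $\Dcir_1$ touches $\Dcir_4$ and $\Dcir_2$ respectively.
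\end{proof}

\section{Schmidt arrangement}\label{sec:schmidt}

\subsection{The lattice of the arrangement}

Let $G\leq\Mob$ be the group of maps $z\mapsto M(z)$ and $z\mapsto M(\ol{z})$, where $M$ has entries in $\ZZ[\om]$, determinant $\pm1$, and $M\equiv\sm{1}{0}{\ast}{1}\pmod2$. It contains the $T_i$ and $V$. Its elements are the maps $M(\pm z)$ and $M(\pm\ol{z})$ with $M\in\GammaE$, so $\Arr=G\Dcir_1$.

\begin{lemma}\label{lem:lattice}
We have $\Pack_0\subseteq\Arr\subseteq L$, and $G$ preserves $L$. No two Eisenpint circles cross. The lines in $L$ are the lines $\Im z=k\sqrt3$ with $k\in\ZZ$, and all other circles in $L$ have radius at most $1/\sqrt3$.
\end{lemma}
\begin{proof}
For $M=\sm{\alpha}{\beta}{\gamma}{\delta}\in\GammaE$, expanding $H_{\Dcir_1}\circ M^{-1}$ gives
\begin{equation}\label{eqn:image}
M\Dcir_1=\left(2\Im(\gamma\ol{\delta}),\ 2\Im(\alpha\ol{\beta}),\ -i(\alpha\ol{\delta}-\beta\ol{\gamma})\right).
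\end{equation}
This lies in $L$, since $2\Im\ZZ[\om]=\sqrt3\ZZ$, $2\mid\beta$, and $\alpha\ol{\delta}-\beta\ol{\gamma}\in1+2\ZZ[\om]\subseteq\ZZ[\sqrt{-3}]$. Hence $\Arr\subseteq L$. Next, $\Dcir_4=-\sm{1}{0}{-\om}{1}\Dcir_1$, $\Dcir_2=V\Dcir_1$ and $\Dcir_3=V\Dcir_4$ lie in $\Arr$. Therefore $\Pack_0\subseteq\Arr$, and $L$ is the span of the $G$-invariant set $\Arr$.

By \eqref{eqn:form}, a circle in $L$ has $y^2\equiv1\pmod3$. The product of two such circles is then an integer prime to $3$, so they do not cross. Finally, $s=0$ forces $x=0$ and $y=\pm1$, which gives the stated lines, and otherwise the radius is $1/(|s|\sqrt3)$.
\end{proof}

\subsection{Tangency packings}

\begin{lemma}\label{lem:partial}
The strip packing $\Pack_0$ is a partial packing.
\end{lemma}
\begin{proof}
First, $W_0$ straddles no Eisenpint circle $\cir$. If $\cir$ is a line, this is because the circles of $W_0$ lie in the strip $0\leq\Im z\leq\sqrt3$. Otherwise $\cir$ bounds an open disc of radius at most $1/\sqrt3$. No $\Dcir_i$ meets this disc, since $\Dcir_i$ does not cross $\cir$ and is at least as large as $\cir$.

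By $G$-invariance, each wheel $hW_0$ with $h\in A$ meets exactly one open side of $\cir$. Wheels related by a swap share three circles, so they meet the same side. Thus $\Pack_0$ does not straddle $\cir$. It is also tangency-connected, since each wheel is.

Now let $\cir\in\Pack_0$. A wheel $hW_0$ containing $\cir$ meets its exterior, so no circle of $\Pack_0$ meets its interior. If the interiors of two members overlapped, then each, being connected and missing the boundary of the other, would contain the other. The two members would then be equal.
\end{proof}

\begin{proposition}\label{prop:tangency}
For $g\in G$, the set $g\Pack_0$ is the unique Eisenpint tangency packing containing $g\Dcir_1$. In particular, every Eisenpint tangency packing has this form. It spans $L$, and its curvatures generate $\sqrt3\ZZ$.
\end{proposition}
\begin{proof}
By $G$-invariance and Lemma~\ref{lem:partial}, the first claim follows once we show that every partial packing $\Qack$ containing $\Dcir_1$ lies in $\Pack_0$. As $\Qack$ is connected, it suffices to take $\cir\in\Qack\cap\Pack_0$ and $\cir'\in\Qack$ tangent to $\cir$, and to show that $\cir'\in\Pack_0$.

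The point of tangency lies in $\widehat{K}$, because $\cir+\cir'\in L$. By Lemma~\ref{lem:rationalpoints}, some $\cir''\in\Pack_0$ touches $\cir$ at the same point. Sending this point to $\infty$ turns $\cir'$ and $\cir''$ into lines parallel to $\cir$ and in its exterior, with interiors facing away from $\cir$. If they were distinct, the nearer line would separate $\cir$ from the farther one, and would be straddled by $\Qack$ or by $\Pack_0$. Hence $\cir'=\cir''$.

The remaining claims hold because $\Arr=G\Dcir_1$, and $gW_0$ is a basis of $gL=L$.
\end{proof}

\section{Symmetries of the arrangement}\label{sec:symmetries}

Lemma~\ref{lem:allpackings} and Proposition~\ref{prop:tangency} prove the first assertion of Theorem~\ref{thm:main}. Equivalent packings are isometric, so the map in the theorem is well defined. We now show that it is injective and surjective.

\subsection{Uniqueness of the position}

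\begin{proposition}\label{prop:injective}
Isometric Eisenpint tangency packings are equivalent.
\end{proposition}
\begin{proof}
Let $\phi$ be a Euclidean isometry from one to the other. Both span $L$, so $\phi L=L$, and $\phi$ permutes the lines $\Im z=k\sqrt3$. Thus $\phi(z)$ is $\pm z+\xi$ or $\pm\ol{z}+\xi$, with $\Im\xi\in\sqrt3\ZZ$. Since $\Im(2\om)=\sqrt3$, we may compose with an equivalence to arrange that $\phi(z)=z+\xi$ with $\xi$ real. Then $\phi\Dcir_4=[1,\xi^2/2,\xi,1]$ lies in $L$, so $\xi\in2\ZZ$.
\end{proof}

\subsection{Existence of the position}

\begin{proposition}\label{prop:surjective}
A primitive Eisenstein circle packing, scaled by $1/\sqrt3$, is isometric to an Eisenpint tangency packing.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:allpackings}, the scaled packing is $g\Pack_0$ for some $g\in\Mob$, and its curvatures generate $\sqrt3\ZZ$. We claim that $z_0=g^{-1}(\infty)$ lies in $\widehat{K}$. For a suitable fixed pair $(X,Y)$ with $X/Y=z_0$, the curvature of $g\cir$ is $H_{g\cir}(1,0)=H_\cir(X,Y)$. This is linear in $\cir$ and lies in $\sqrt3\ZZ$ for each $\Dcir_i$, hence for all $\cir\in L$. Taking $\cir=[0,1,0,0]$, $[0,0,1,0]$ and $[0,0,0,1]$ gives
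\[2|Y|^2\in\ZZ,\qquad 2\Re(X\ol{Y})\in\ZZ,\qquad 2\Im(X\ol{Y})\in\sqrt3\ZZ.\]
So either $z_0=\infty$, or $z_0=X\ol{Y}/|Y|^2\in K$.

Recall that $\ZZ[\om]$ is a principal ideal domain in which $2$ is prime, and that its units represent all three non-zero classes modulo $2$. Write $z_0=\alpha/\gamma$ with $\alpha,\gamma\in\ZZ[\om]$ coprime. If $2\mid\alpha$, replace $g$ by $gF$. This leaves $g\Pack_0$ unchanged, and replaces $z_0$ by $\ol{\gamma}/(\ol{\alpha}/2)$. We may therefore assume that $2\nmid\alpha$, and, after scaling $\alpha$ and $\gamma$ by a unit, that $\alpha\equiv1\pmod2$.

As $\alpha$ and $2\gamma$ are coprime, we can solve $\alpha\delta-\beta\gamma=1$ with $2\mid\beta$. Then $M=\sm{\alpha}{\beta}{\gamma}{\delta}$ lies in $\GammaE$, and $M(\infty)=z_0$. The map $gM$ fixes $\infty$, so it is a Euclidean similarity, and it carries the Eisenpint tangency packing $M^{-1}\Pack_0$ to $g\Pack_0$. The curvatures of each generate $\sqrt3\ZZ$, so $gM$ is an isometry.
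\end{proof}

Propositions~\ref{prop:injective} and~\ref{prop:surjective} complete the proof of Theorem~\ref{thm:main}.

\section{Reciprocity obstructions}\label{sec:reciprocity}

By Theorem~\ref{thm:main}, we may work in an Eisenpint tangency packing $\Pack$, where ``curvature'' now means the coordinate $s$. The \emph{neighbours} of a circle are the members of $\Pack$ tangent to it, and a \emph{wheel of $\Pack$} is any $gW_0\subseteq\Pack$ with $g\in G$. By \eqref{eqn:form}, neighbours satisfy $yy'\equiv-1\pmod3$. The tangency graph is therefore bipartite, and $y\bmod3$ distinguishes the moieties.

The curvatures $(a,b,c,d)$ of a wheel of $\Pack$ have no common factor, as the wheel is a basis of $L$. They are the products of its circles with a fixed null vector, so $(a,b,c,d)R^{-1}(a,b,c,d)^T=0$. This reads $a^2+b^2+c^2+d^2=2(a+c)(b+d)$, or equivalently
\begin{equation}\label{eqn:eis}
(a-b)^2+(c-d)^2=2ad+2bc.
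\end{equation}

\subsection{Neighbours of a circle}

The first lemma is a version of the description of neighbours in \cite[Sections 5 and 7]{RS}. For the Apollonian analogue, see \cite{StaSensual, Kocik}.

\begin{lemma}\label{lem:neighbours}
Let $\cir\in\Pack$ have curvature $n$. There is a primitive form $f(p,q)=|\gamma p+\delta q|^2$ of discriminant $-3n^2$, with $\gamma,\delta\in\ZZ[\om]$ and $2\nmid\delta$, such that the curvatures $b$ of the neighbours of $\cir$ are given by
\[n+b=\begin{cases}2f(p,q)&\text{for $p$ odd,}\\ f(p,q)&\text{for $p$ even,}\end{cases}\qquad\gcd(p,q)=1.\]
In the first case $b\equiv n\pmod 2$, and the two circles occupy positions $1,2$ of a wheel of $\Pack$. In the second case $b\not\equiv n\pmod2$, and they occupy positions $1,4$. Some neighbour has $\gcd(b,n)=1$.
\end{lemma}
\begin{proof}
Write $\cir=g\Dcir_1$ with $g\in G$, so that $\Pack=g\Pack_0$, and let $(\gamma,\delta)$ be the bottom row of the matrix of $g$. Points of tangency lie in $\widehat{K}$, and $\cir$ has at most one neighbour at each. By Lemma~\ref{lem:rationalpoints}, the neighbours are thus the circles $gh\Dcir_2$ and $gh\Dcir_4$ with $h\in\langle T_2,T_3,T_4\rangle$, one at each point $g(p/q)$. The matrix of $h$ has integer entries, with top row $\equiv(1,0)\pmod2$. Applying $gh$ to
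\[\Dcir_1+\Dcir_2=2\sqrt3\,\nu(1,0),\qquad\Dcir_1+\Dcir_4=\sqrt3\,\nu(0,1)\]
gives the formula, and $f(p,q)$ is odd when $p$ is even.

The discriminant is $-4\Im(\gamma\ol{\delta})^2=-3n^2$, by \eqref{eqn:image}. The form is primitive, because $\gamma,\delta,\gamma+\delta$ are pairwise coprime, and at most two primes of $\ZZ[\om]$ lie over any rational prime. If $n\neq0$, the Chinese remainder theorem gives $p$ even and $q$ odd with $f(p,q)$ coprime to $n$, and we divide by $\gcd(p,q)$. If $n=0$, an equivalence moves $\cir$ to $\Dcir_1$, whose neighbour $\Dcir_4$ has curvature $1$.
\end{proof}

Let $\ell$ be an odd prime dividing $n$. Modulo $\ell$, the form $f$ is a non-zero constant times the square of a linear form. Hence $\epsilon_\ell(\cir)=\kron{2f(p,q)}{\ell}$ is the same for all $(p,q)$ with $\ell\nmid f(p,q)$. For any neighbour whose curvature $b$ is prime to $\ell$, Lemma~\ref{lem:neighbours} gives
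\begin{equation}\label{eqn:eps}
\epsilon_\ell(\cir)=\kron{b}{\ell}\ \text{ if $b\equiv n\!\!\pmod 2$},\qquad\epsilon_\ell(\cir)=\kron{2b}{\ell}\ \text{ otherwise.}
\end{equation}
Norms from $\ZZ[\om]$ are $0$ or $1$ modulo $3$, so $\epsilon_3(\cir)=-1$ whenever $3\mid n$.

If $n$ is odd, then \eqref{eqn:eps} shows that every choice of $b$ in Definition~\ref{def:chi} gives
\begin{equation}\label{eqn:chiodd}
\chi_2(\cir)=\prod_{\ell\mid n}\epsilon_\ell(\cir)^{v_\ell(n)}.
\end{equation}
This includes $n<0$, since then $b\geq-n>0$. So $\chi_2$ is well defined on circles of odd curvature.

\subsection{Propagation of $\chi_2$}

We use the following properties of the Hilbert symbol \cite[Chapter III]{Serre}. The symbol $(a,b)_\ell\in\{\pm1\}$ is symmetric and bimultiplicative, and equals $1$ exactly when $aX^2+bY^2=Z^2$ has a non-trivial solution in $\QQ_\ell$. If $\ell$ is odd and $\ell\nmid a$, then $(a,b)_\ell=\kron{a}{\ell}^{v_\ell(b)}$. If $a$ and $b$ are odd, then $(a,b)_2=(-1)^{(a-1)(b-1)/4}$. If $a$ and $b$ are not both negative, then the product of $(a,b)_\ell$ over all primes is $1$.

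\begin{lemma}\label{lem:hilbert}
Let $\cir,\cir'$ be neighbours with odd curvatures $a,b$, not necessarily coprime. Then $a\equiv b\pmod4$, and $\chi_2(\cir)\chi_2(\cir')=(-1)^{(a-1)/2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:neighbours}, the pair extends to a wheel of $\Pack$ with curvatures $(a,b,c,d)$ and $d$ even. By \eqref{eqn:eis}, $c$ is even too. Since $e^2\equiv2e\pmod8$ for even $e$, \eqref{eqn:eis} gives $2(a-b)+2(c-d)\equiv2d+2c\pmod8$, whence $a\equiv b\pmod4$.

We claim that for every odd prime $\ell$,
\begin{equation}\label{eqn:local}
(a,b)_\ell=\epsilon_\ell(\cir)^{v_\ell(a)}\,\epsilon_\ell(\cir')^{v_\ell(b)},
\end{equation}
where a factor with exponent $0$ is read as $1$. If $\ell$ divides at most one of $a,b$, this follows from \eqref{eqn:eps}. If it divides both, rewrite \eqref{eqn:eis} as
\[a(2d-a+b)+b(2c+a-b)=(c-d)^2.\]
Then $c\equiv d\pmod\ell$, and $\ell\nmid d$ by primitivity. Both brackets on the left are congruent to $2d$, so each is $2d$ times a square in $\ZZ_\ell^\times$. The equation therefore shows that $(2da,2db)_\ell=1$, which expands to
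\[(a,b)_\ell=(2d,ab)_\ell=\kron{2d}{\ell}^{v_\ell(a)}\kron{2c}{\ell}^{v_\ell(b)}.\]
By \eqref{eqn:eps}, this is \eqref{eqn:local}. Multiplying over all odd $\ell$ gives $\chi_2(\cir)\chi_2(\cir')=(a,b)_2=(-1)^{(a-1)/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reciprocity}}

By Lemma~\ref{lem:neighbours} and \eqref{eqn:eis}, every wheel of $\Pack$ has $a\equiv b\not\equiv c\equiv d\pmod2$. So it has exactly two circles of odd curvature, they are tangent, and any swap retains at least one of them. The odd circles of $\Pack$ are thus tangency-connected. By Lemma~\ref{lem:hilbert}, their curvatures lie in a single class $t\pmod4$, and $\chi_2$ is constant on the odd circles of each moiety, the two values having product $\sigma$.

Next, $T_i\Dcir_i=2\Dcir_{i-1}+2\Dcir_{i+1}-\Dcir_i$, with indices modulo $4$: this is immediate for $i=3$, and $V$ and $F$ give the other cases. Swapping an even curvature therefore changes it by $2$ modulo $4$. Hence each moiety has exactly the residues $0,2,t$, as stated in the introduction, and the families in the table are admissible.

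Let $\cir$ have even curvature $n$, and let $\cir'$ be any neighbour of coprime curvature $b$. As $\sigma b\equiv1\pmod4$, quadratic reciprocity for the Kronecker symbol gives
\begin{equation}\label{eqn:chieven}
\sigma\kron{\sigma b}{n/2}=\sigma\kron{n/2}{|b|}=\sigma\kron{2n}{|b|}=\sigma\chi_2(\cir').
\end{equation}
The right side is the value of $\chi_2$ on the odd circles in the moiety of $\cir$. This proves the first sentence of the theorem.

Finally, each family of positive curvatures forces a value of $\chi_2$.
\begin{itemize}
\item If $n=(2m+1)^2$, then $\chi_2(\cir)=1$ by \eqref{eqn:chiodd}.
\item If $n=3(2m+1)^2$, then $\chi_2(\cir)=\epsilon_3(\cir)=-1$ by \eqref{eqn:chiodd}.
\item If $n=2m^2$, then $\chi_2(\cir)=\sigma$ by \eqref{eqn:chieven}.
\item If $n=6m^2$, then $\kron{2b}{3}=\epsilon_3(\cir)=-1$, so $b\equiv1\pmod3$ and $\chi_2(\cir)=\sigma\kron{\sigma b}{3}=1$.
\end{itemize}
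A moiety with the opposite value of $\chi_2$ misses the family, which gives the table. \qed

\end{document}
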